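\documentclass[11pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cant}{2^{\omega}}
\newcommand{\Str}{2^{<\omega}}
\newcommand{\Estr}{\epsilon}
\newcommand{\Leb}{\lambda}
\newcommand{\M}{\overline{M}}

\title{Saturated Cylinders and Effective Capacitability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Reimann's Effective Capacitability Theorem: if $h$ is a computable convex order, then every strongly $h$-complex real is random for a probability measure $\mu$ with $\mu(\sigma) = O(2^{-h(|\sigma|)})$. Compactness provides one test for all measures obeying such a bound, and a greedy rule turns this test into an enumerable semimeasure. The proof needs no Ku\v{c}era--G\'acs coding, no basis theorem, and no theory of Hausdorff measure or capacity. It relativizes, and it extends to bounds that depend on the string and not only on its length.
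\end{abstract}

\section{Introduction}

Frostman's Lemma \cite{frostman} says that a compact set of positive $s$-dimensional Hausdorff measure carries a probability measure which gives mass $O(r^s)$ to sets of diameter $r$. Reimann \cite{reimann} found a version of this for single points of Cantor space. If the a priori complexity of the initial segments of $x$ is bounded below by a computable convex order $h$, then $x$ is random for a probability measure which gives mass $O(2^{-h(n)})$ to cylinders of length $n$. The purpose of this note is to prove Reimann's theorem from the definitions.

\medskip
The original proof writes $x$ as the image of a Martin-L\"of random real $R$, using the theorem of Ku\v{c}era \cite{kucera} and G\'acs \cite{gacs}. It then shows that the semimeasure induced by the reduction is dominated, along a co-r.e.\ tree, by a measure of the required kind. Among these measures it selects one which keeps $R$ random, by a basis theorem from \cite{dhmn,reimann-slaman}. Finally it pulls tests for $x$ back to tests for $R$.

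We know of no other proof in print, but later work allows one to be assembled in four steps. First pass to a single test for the whole class of measures, following Levin \cite{levin} and Bienvenu, G\'acs, Hoyrup, Rojas and Shen \cite{bghrs}. Next apply the classical Frostman Lemma to see that this is a so-called vehement test. Then convert it to a strong test, as in Higuchi, Hudelson, Simpson and Yokoyama \cite[\S 8]{hhsy}. Finally convert the strong test to a semimeasure \cite{cst,hhsy}. The closest earlier work is that of Miller and Rute \cite{miller-rute} on the analogous problem for measures of finite energy. They reduce it to tests of small capacity, and relate these to a priori complexity by means of a ``dynamic weight''. We share their plan of going from a test for the class to an enumerable measure.

\medskip
Our proof keeps the first of the four steps and replaces the other three by one rule.
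\begin{quote}
\emph{When a cylinder enters the test, put as much mass on it as the bound allows.}
\end{quote}
The resulting measure obeys the bound and lives on the test, so its total mass is small. On the other hand, it attains the bound at some initial segment of every real in the test, so these reals have low complexity. The rule itself is the augmenting path method of Ford and Fulkerson \cite{ford-fulkerson} on a tree, and the use of flows to prove Frostman's Lemma is classical (see \cite{moerters-peres}). What matters here is that mass, once placed, is never moved, so that the measure is enumerable. The contribution of this note is the observation that this already proves the theorem.

\medskip
Section~\ref{sec-defs} fixes the definitions. Section~\ref{sec-main} contains the entire proof. Section~\ref{sec-cons} records what else the argument gives, and Section~\ref{sec-concl} comments on the role of convexity. Only basic computability theory and measure theory are assumed.

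\section{Measures, Tests, and Complexity}\label{sec-defs}

Our definitions are those of \cite{reimann}.

\subsection{Measures and their representations}

For $\sigma \in \Str$, let $N_\sigma$ be the set of reals in $\Cant$ extending $\sigma$. For $D \subseteq \Str$, let $N(D) = \bigcup_{\sigma \in D} N_\sigma$. The prefix relation is written $\subseteq$, and the empty string is $\Estr$. Measures are finite Borel measures on $\Cant$, and $\mu(\sigma)$ abbreviates $\mu(N_\sigma)$. Lebesgue measure is $\Leb(\sigma) = 2^{-|\sigma|}$.

A probability measure is given to an algorithm through a \emph{representation}. We fix a set $P \subseteq \Cant$ and a map $p \mapsto \mu_p$ from $P$ onto the probability measures such that
\begin{enumerate}[(R1)]
\item $P$ is a $\Pi^0_1$ class;
\item the real number $\mu_p(\sigma)$ is computable from $p$, uniformly in $p \in P$ and $\sigma$.
\end{enumerate}
The Cauchy representation used in \cite{reimann} is of this kind, and nothing else about it will matter. For a simpler example, take $P = \Cant$ and read the columns of $p$ as binary expansions of the conditional probabilities that $\sigma$ is followed by $0$.

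\subsection{Randomness}

\begin{defn}
Let $p \in P$. A \emph{$p$-test} is a set $W \subseteq \Nat \times \Str$, r.e.\ in $p$, whose sections $W_k$ satisfy $\sum_{\sigma \in W_k} \mu_p(\sigma) \leq 2^{-k}$. A real $x$ is \emph{$p$-random} if $x \notin \bigcap_k N(W_k)$ for every $p$-test $W$. It is \emph{$\mu$-random} if it is $p$-random for some $p \in P$ with $\mu_p = \mu$.
\end{defn}

\subsection{Strong complexity}

A \emph{semimeasure} is a function $\eta\colon \Str \to [0,1]$ with $\eta(\sigma) \geq \eta(\sigma 0) + \eta(\sigma 1)$ for all $\sigma$. A measure or semimeasure is \emph{enumerable} if its values on strings can be effectively approximated from below, uniformly in the string. Let $\M$ be Levin's optimal enumerable semimeasure \cite{zvonkin-levin}. Its defining property is that every enumerable semimeasure is bounded by a constant multiple of $\M$.

An \emph{order} is a nondecreasing unbounded function $h\colon \Nat \to \Real^{\geq 0}$. It is \emph{convex} if $h(n+1) \leq h(n) + 1$ for all $n$.

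\begin{defn}
A real $x$ is \emph{strongly $h$-complex} if there is a constant $c$ such that $\M(\tau) \leq c\, 2^{-h(|\tau|)}$ for all $\tau \subset x$. A probability measure $\mu$ is \emph{$h$-bounded} if there is a constant $\gamma$ such that $\mu(\sigma) \leq \gamma\, 2^{-h(|\sigma|)}$ for all $\sigma$. A real is \emph{$h$-capacitable} if it is $\mu$-random for some $h$-bounded $\mu$.
\end{defn}

The definition in \cite{reimann} is stated with $c = 1$. Allowing any $c$ only weakens the hypothesis of the theorem.

\section{Class tests, saturation, and capacitability}\label{sec-main}

\subsection{One test for an effectively closed set of measures}

The first lemma is standard and goes back to Levin \cite{levin}; compare \cite[Theorem 5.23]{bghrs}. We include the proof.

\begin{lem}\label{lem-test}
Let $Q \subseteq P$ be a $\Pi^0_1$ class. There are uniformly recursive prefix-free sets $D_n \subseteq \Str$ such that, for every $n$,
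\begin{enumerate}[(i)]
\item $\mu_p(N(D_n)) \leq 4^{-n}$ for all $p \in Q$;
\item every real outside $N(D_n)$ is $p$-random for some $p \in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with the usual universal test. Given $p \in P$ and $n$, do the following for each $e \geq 0$. Enumerate section $2n+e+2$ of the $e$-th $p$-r.e.\ subset of $\Nat \times \Str$, and accept each finite stage $F$ of this enumeration for which $\sum_{\sigma \in F} \mu_p(\sigma) < 2^{-(2n+e+1)}$. Let $U^p_n$ be the union of $N(F)$ over all $e$ and all accepted $F$. By (R2), $U_n^p$ is $\Sigma^0_1(p)$, uniformly in $p$ and $n$. The stages for each $e$ are nested, so
\[
\mu_p(U^p_n) \leq \sum_{e \geq 0} 2^{-(2n+e+1)} = 4^{-n}.
\]
If the $e$-th set is a $p$-test, all of its stages are accepted. So every real outside $U^p_n$ is $p$-random.

It therefore suffices to arrange that $N(D_n) = \bigcap_{p \in Q} U^p_n$. The set
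\[
\{ (p,y) \in \Cant \times \Cant : p \notin Q \text{ or } y \in U^p_n \}
\]
is $\Sigma^0_1$, uniformly in $n$. Enumerate it as a union of rectangles $N_\alpha \times N_\beta$. Call $\sigma$ \emph{good} if the rectangles listed in the first $|\sigma|$ steps cover $\Cant \times N_\sigma$. This is decidable. A real $y$ lies in $\bigcap_{p \in Q} U^p_n$ if and only if the rectangles cover $\Cant \times \{y\}$, and by compactness this happens if and only if $y$ has a good prefix. Let $D_n$ be the set of minimal good strings.
\end{proof}

\subsection{Strongly complex reals are capacitable}

\begin{thm}[Reimann \cite{reimann}]\label{thm-main}
Let $h$ be a computable convex order. Every strongly $h$-complex real is $h$-capacitable.
\end{thm}

\begin{proof}
Put $w(\sigma) = 2^{h(0) - h(|\sigma|)}$. Then $w(\Estr) = 1$, and convexity gives
\begin{equation}\label{equ-convex}
\frac{\Leb(\tau)}{\Leb(\sigma)} \leq \frac{w(\tau)}{w(\sigma)} \qquad \text{whenever } \sigma \subseteq \tau.
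\end{equation}
In particular $\Leb \leq w$ on all strings. The next lemma carries out the rule from the introduction.

\begin{lem}\label{lem-fill}
From an index for a prefix-free r.e.\ set $D$ one can effectively obtain an enumerable measure $\nu$, concentrated on $N(D)$, such that
\begin{enumerate}[(a)]
\item $\nu(\tau) \leq w(\tau)$ for all strings $\tau$;
\item every $\sigma \in D$ has a prefix $\tau \subseteq \sigma$ which is \emph{saturated}, that is, $\nu(\tau) = w(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\nu = 0$ and enumerate $D$ without repetition. When $\sigma$ appears, add to $\nu$ the mass
\[
a = \min_{\tau \subseteq \sigma} \bigl( w(\tau) - \nu(\tau) \bigr),
\]
spread over $N_\sigma$ in proportion to $\Leb$.

Assume (a) holds before this step, so that $0 \leq a \leq w(\sigma)$. We check that it holds afterwards. For prefixes of $\sigma$ it holds by the choice of $a$. For strings incomparable with $\sigma$ nothing changes. Since $D$ is prefix-free, $N_\sigma$ had no mass before, so an extension $\tau$ of $\sigma$ now has mass $a\,\Leb(\tau)/\Leb(\sigma)$. This is at most $w(\tau)$ by \eqref{equ-convex}.

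A prefix of $\sigma$ at which the minimum is attained becomes saturated and remains so. The final $\nu$ is the sum of all the measures added, so it is concentrated on $N(D)$ and satisfies (a) and (b). It is enumerable because the masses $a$ are nonnegative and uniformly computable.
\end{proof}

By (R1) and (R2), the set
\[
Q = \{ p \in P : \mu_p(\sigma) \leq 2 w(\sigma) \text{ for all } \sigma \}
\]
is a $\Pi^0_1$ class. Let $D_n$ be given by Lemma~\ref{lem-test}, and let $\nu_n$ be obtained from $D_n$ by Lemma~\ref{lem-fill}. By (a), $\mu = \nu_n + (1 - \nu_n(\Estr))\Leb$ is a probability measure with $\mu \leq 2w$, so it has a representation in $Q$. Hence, by (i),
\[
\nu_n(\Estr) = \nu_n(N(D_n)) \leq \mu(N(D_n)) \leq 4^{-n}.
\]
It follows that $\sum_{n \geq 1} 2^n \nu_n$ is an enumerable semimeasure, and so is bounded by a constant multiple of $\M$.

Now let $x$ be strongly $h$-complex. Then there is a constant $C$ such that
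\[
2^n \nu_n(\tau) \leq C\, w(\tau) \qquad \text{for all } n \geq 1 \text{ and all } \tau \subset x.
\]
Fix $n \geq 1$ with $2^n > C$. No prefix of $x$ is saturated by $\nu_n$, so $x \notin N(D_n)$ by (b). By (ii), $x$ is $p$-random for some $p \in Q$, and $\mu_p$ is $h$-bounded with $\gamma = 2^{h(0)+1}$.
\end{proof}

\section{Consequences of the proof}\label{sec-cons}

\subsection{Oracles and the complexity of the measure}

The proof also gives the relativized theorem, from which Frostman's Lemma is deduced in \cite{reimann}.

\begin{cor}
Let $h$ be a convex order computable from $z$, and let $\M^z$ be the optimal semimeasure enumerable in $z$. If $\M^z(\tau) = O(2^{-h(|\tau|)})$ for $\tau \subset x$, then there is $p \in P$ such that $\mu_p$ is $h$-bounded and $x$ passes all tests for $\mu_p$ that are r.e.\ in $p \oplus z$.
\end{cor}

\begin{proof}
In Lemma~\ref{lem-test}, enumerate the sets r.e.\ in $p \oplus z$. The class $Q$ is now $\Pi^0_1(z)$, the sets $D_n$ are recursive in $z$, and the measures $\nu_n$ are enumerable in $z$. The rest is unchanged.
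\end{proof}

We also recover the bound $p \leq_{\mathrm{T}} x'$ noted in \cite{reimann}. The Low Basis Theorem \cite{jockusch-soare}, relative to $x$, states that every nonempty $\Pi^0_1(x)$ subset of $\Cant$ has a member $p$ with $(x \oplus p)' \leq_{\mathrm{T}} x'$.

\begin{cor}
In Theorem~\ref{thm-main}, the representation $p$ for which $x$ is $p$-random can be chosen with $(x \oplus p)' \leq_{\mathrm{T}} x'$.
\end{cor}

\begin{proof}
For the $n$ fixed at the end of the proof, $\{ p \in Q : x \notin U^p_n \}$ is a nonempty $\Pi^0_1(x)$ class, and $x$ is $p$-random for each of its members.
\end{proof}

\subsection{Bounds that depend on the string}

The same argument handles the more general convex weights considered in \cite{hhsy}.

\begin{cor}
Let $w \colon \Str \to (0,\infty)$ be computable, with $w(\Estr) = 1$ and $w(\sigma) \leq w(\sigma 0) + w(\sigma 1)$ for all $\sigma$. If $\M(\tau) = O(w(\tau))$ for $\tau \subset x$, then $x$ is random for a probability measure $\mu \leq 2w$.
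\end{cor}

\begin{proof}
Define a computable probability measure $\Leb_w$ by $\Leb_w(\Estr) = 1$ and
\[
\Leb_w(\sigma i) = \Leb_w(\sigma)\, \frac{w(\sigma i)}{w(\sigma 0) + w(\sigma 1)} \qquad (i = 0,1).
\]
It is positive on all cylinders, and $\Leb_w(\sigma i)/\Leb_w(\sigma) \leq w(\sigma i)/w(\sigma)$. Hence \eqref{equ-convex} holds with $\Leb_w$ in place of $\Leb$. With this substitution the proof of Theorem~\ref{thm-main} applies verbatim.
\end{proof}

\section{Concluding remarks and a question}\label{sec-concl}

Convexity enters only through \eqref{equ-convex}. It ensures that mass spread over $N_\sigma$ cannot violate the bound at an extension of $\sigma$, so that the amount to be added is a minimum over finitely many strings. Without convexity the corresponding amount is an infimum over infinitely many strings, which in general can only be approximated from above. The argument therefore does not decide the following.

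\medskip
\noindent\textbf{Question.} \emph{Does Theorem~\ref{thm-main} hold for computable orders that are not convex?}

\begin{thebibliography}{99}

\bibitem{bghrs}
L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas, and A.~Shen.
Algorithmic tests and randomness with respect to a class of measures.
\emph{Proc. Steklov Inst. Math.} 274, 2011. arXiv:1103.1529.

\bibitem{cst}
C.~S. Calude, L.~Staiger, and S.~A. Terwijn.
On partial randomness.
\emph{Ann. Pure Appl. Logic} 138, 2006.

\bibitem{dhmn}
R.~Downey, D.~R. Hirschfeldt, J.~S. Miller, and A.~Nies.
Relativizing Chaitin's halting probability.
\emph{J. Math. Log.} 5, 2005.

\bibitem{ford-fulkerson}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{frostman}
O.~Frostman.
Potentiel d'\'equilibre et capacit\'e des ensembles avec quelques applications \`a la th\'eorie des fonctions.
\emph{Medd. Lunds Univ. Mat. Sem.} 3, 1935.

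\bibitem{gacs}
P.~G\'acs.
Every sequence is reducible to a random one.
\emph{Inform. and Control} 70, 1986.

\bibitem{hhsy}
K.~Higuchi, W.~M.~P. Hudelson, S.~G. Simpson, and K.~Yokoyama.
Propagation of partial randomness.
\emph{Ann. Pure Appl. Logic} 165, 2014. arXiv:1311.0724.

\bibitem{jockusch-soare}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Trans. Amer. Math. Soc.} 173, 1972.

\bibitem{kucera}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141. Springer, 1985.

\bibitem{levin}
L.~A. Levin.
On the notion of a random sequence.
\emph{Soviet Math. Dokl.} 14, 1973.

\bibitem{miller-rute}
J.~S. Miller and J.~Rute.
Energy randomness.
\emph{Israel J. Math.} 227, 2018. arXiv:1509.00524.

\bibitem{moerters-peres}
P.~M\"orters and Y.~Peres.
\emph{Brownian Motion}. Cambridge University Press, 2010.

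\bibitem{reimann}
J.~Reimann.
Effectively closed sets of measures and randomness.
\emph{Ann. Pure Appl. Logic} 156, 2008. arXiv:0804.2656.

\bibitem{reimann-slaman}
J.~Reimann and T.~A. Slaman.
Measures and their random reals.
\emph{Trans. Amer. Math. Soc.} 367, 2015.

\bibitem{zvonkin-levin}
A.~K. Zvonkin and L.~A. Levin.
The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms.
\emph{Russian Math. Surveys} 25(6), 1970.

\end{thebibliography}

\end{document}
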